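\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FM}{\mathfrak M}
\newcommand{\CX}{\mathcal X}
\newcommand{\CN}{\mathcal N}
\newcommand{\CF}{\mathcal F}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Twisted Sums of Kloosterman Sums and Large Hecke Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the dependence on $m$ and $n$ in Steiner's bound towards the twisted Linnik--Selberg conjecture. For fixed level and bounded twist $\alpha$, the exponent of $mn$ drops from $1/4$ to $30/149$. For $|\alpha|\le1$ we obtain $19/108$, which also improves the exponent $23/128$ of Sarnak and Tsimerman for the untwisted sum. The main tool is an estimate for a single Hecke eigenvalue that goes beyond the Kim--Sarnak bound on average over Maass forms.
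\end{abstract}
\maketitle

\section{Introduction}

Linnik and Selberg predicted square-root cancellation when the Kloosterman sums
$$
S(m,n;c)=\sum_{a\overline a\equiv1\ (c)}e\Big(\frac{ma+n\overline a}{c}\Big),\qquad e(z)=e^{2\pi iz},
$$
are summed over the modulus. For fixed $m,n\ge1$, Kuznetsov \cite{Kuz} proved that $\sum_{c\le C}S(m,n;c)/c\ll C^{1/6}(\log 2C)^{1/3}$, and only the logarithm has been improved since \cite{Sono}. Sarnak and Tsimerman \cite{ST} obtained the uniform bound
\begin{equation}\label{ST}
\sum_{c\le C}\frac{S(m,n;c)}{c}\ll_\eps(Cmn)^\eps\Big(C^{\frac16}+(mn)^{\frac16}+(m+n)^{\frac18}(mn)^{\frac\theta2}\Big).
\end{equation}
Here $\theta\le\frac7{64}$ is an admissible exponent towards the Ramanujan--Selberg conjecture, the value $\frac7{64}$ being due to Kim and Sarnak \cite[Appendix 2]{Kim}. Moduli in arithmetic progressions are treated in \cite{GS,BM1,St2}. In their work on the covering exponent of $S^3$, Browning, Kumaraswamy and Steiner \cite{BKS} added a twist.

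\begin{conj}[Twisted Linnik--Selberg]
For $mn\ne0$, $C\ge1$ and $|\alpha|\le B$,
$$
\sum_{c\le C,\ c\equiv a\ (s)}\frac{S(m,n;c)}c\,e\Big(\frac{2\sqrt{|mn|}}c\alpha\Big)\ll_{\eps,s,B}(C|mn|)^\eps .
$$
\end{conj}

Throughout, let $m,n,s\in\mathbb N$, $C\ge1$ and $\alpha\in\mathbb R$, and put
$$
N=mn,\qquad Y=\max\{0,\alpha^2-1\}N,\qquad P=2CNs(1+|\alpha|).
$$
We write $F\lesssim G$ if $F\ll_\eps P^\eps G$ for all $\eps>0$, and $F\lesssim_s G$ if the constant may also depend on $s$. We study
$$
\Sigma=\sum_{c\le C,\ s\mid c}\frac{S(m,n;c)}c\,e\Big(\frac{2\sqrt{mn}}c\alpha\Big).
$$
The exceptional spectrum of $\Gamma_0(s)$ contributes the main term
$$
\CX=4\pi\sum_{t_h\in i[0,\theta]}\frac{\sqrt{mn}\,\overline{\rho_h(m)}\rho_h(n)}{\cosh(\pi t_h)}\int_{4\pi\sqrt N/C}^\infty B_{t_h}(x)e^{i\alpha x}\frac{dx}x,
\qquad B_t=\frac{i(J_{2it}-J_{-2it})}{2\sinh(\pi t)},
$$
in the notation of Section \ref{forms}. It vanishes for $s=1$, and is always $\lesssim C^{2\theta}+N^\theta$. For fixed $s$, the main theorem of Steiner \cite[Theorem 1]{St1} reads\footnote{The main term in \cite{St1} is written with $Y$-Bessel functions. Since $B_{i\nu}=-\cos(\pi\nu)Y_{2\nu}-\sin(\pi\nu)J_{2\nu}$, it agrees with ours up to normalisation and an error $\lesssim N^\theta$. We keep the form given by the trace formula.}
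\begin{equation}\label{St}
\Sigma-\CX\lesssim_s C^{\frac16}+N^{\frac{23}{128}}+(1+|\alpha|^{\frac13})N^{\frac16}+m^{\frac14}+n^{\frac14}.
\end{equation}
We improve the terms of \eqref{St} that come from possible failures of the Ramanujan conjecture.

\begin{thm}\label{main}
If $|\alpha|\le1$, then
$$
\Sigma-\CX\lesssim_s C^{\frac16}+N^{\frac{19}{108}}.
$$
If $|\alpha|>1$, then
$$
\Sigma-\CX\lesssim_s C^{\frac16}+N^{\frac{19}{108}}+|\alpha|^{\frac13}N^{\frac16}+\min\Big\{m^{\frac14}+n^{\frac14},\ |\alpha|^{\frac13}N^{\frac{30}{149}}\Big\}.
$$
\end{thm}

For bounded $\alpha$, the exponent of $N$ valid for all $m,n$ thus falls from $\frac14$ to $\frac{30}{149}=0.2013\ldots$. For $\alpha=0$ it falls from the value $\frac{23}{128}=0.1796\ldots$ given by \eqref{ST} to $\frac{19}{108}=0.1759\ldots$. This last gain occurs when $m$ and $n$ are of very different sizes, for instance when $m=1$. Steiner \cite[Theorem 3]{St1} extended \eqref{ST} to $|\alpha|<1$ with a factor $(1-|\alpha|)^{-1/2-\eps}$. No such factor occurs in Theorem \ref{main}.

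The new ingredient concerns Hecke eigenvalues. Let $\CN(T)$ be the set of Maass newforms $h$ with trivial character, level dividing $s$, and $|t_h|\le T$.

\begin{thm}\label{hecke}
For $\ell,n\in\mathbb N$ and $T\ge1$,
$$
\frac1{T^2}\sum_{h\in\CN(T)}|\lambda_h(n)|\ll_{\eps,s,\ell}(nT)^\eps\Big(n^{\frac{25}{216}}T^{-\frac{13}{54\ell}}+n^{\frac1{16}}T^{\frac{17}{32\ell}}\Big).
$$
\end{thm}

For example, $T=n^{4/29}$ and $\ell=2$ give the exponent $\frac{23}{232}=0.0991\ldots$. Here the Kim--Sarnak bound gives $0.1093\ldots$ and Kuznetsov's mean square bound gives $0.1120\ldots$.

The proof uses a large sieve for symmetric fourth powers. Large sieves built on Rankin--Selberg $L$-functions go back to Duke and Kowalski \cite{DK}; see also \cite{TZ,PT}. The closest earlier work is that of Lichtman and Pascadi \cite{LP}, who deduce density theorems on $\mathrm{GL}_n$ from the positive semi-definiteness of Rankin--Selberg coefficients. They suggest applying this to symmetric fourth powers, and note that their bounds do not yet give anything new on $\mathrm{GL}_2$. We combine their positivity with two further devices. We localise $n$ to a short interval, as in the method of Landau and Serre, which costs little because the spectral parameters are already large. We also replace the size of the family in the off-diagonal term by its square root. This step adapts the squaring and reflection argument that Heath-Brown \cite{HB} used for double zeta sums.

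Without Theorem \ref{hecke} our argument is uniform in $s$, and it shows that twists near $\pm1$ are easier than the others.

\begin{thm}\label{unif}
If $(m,n,s)=1$ and $s\ll N^{1/4}$, then
$$
\Sigma-\CX\lesssim\frac{C^{\frac16}}{s^{\frac13}}+\frac{(|1-\alpha^2|N)^{\frac16}+Y^{\frac16}N^{\frac\theta3}}{s^{\frac23}}+Y^\theta+\frac{N^{\frac18+\frac\theta2}(N,s)^{\frac18}}{s^{\frac14}}.
$$
\end{thm}

\begin{thm}\label{near}
If $(m,n,s)=1$ and $\delta=1-\alpha^2>0$, then
$$
\Sigma\lesssim1+\frac{(\delta N)^{\frac16}}{s^{\frac23}}+\frac{C^{\frac32}}{s\,\delta N^{\frac12}}.
$$
\end{thm}

For bounded $\alpha$, Theorem \ref{unif} gives the exponent $\frac{13}{64}=0.2031\ldots$. If $\theta=0$ and $\alpha=\pm1$, it replaces $N^{1/6}$ by $N^{1/8}$. The bounds \eqref{ST} and \eqref{St} are no better than Weil's when $C\le N^{1/3}$. Theorem \ref{near} saves a power unconditionally for $C$ as small as $N^{1/4+\eps}$, provided that $CN^{-1/2+\eps}\le\delta\le C^3N^{-1-\eps}$.

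These results remain far from the conjecture. We do not improve the exponents of $C$ and $|\alpha|$. Nor does Theorem \ref{main} reach the exponent $\frac16$ in $N$, which would follow from the Ramanujan conjecture.

Finally, the choice $s=1$, $\alpha=l/(2\sqrt{mn})$ in Theorem \ref{main} lowers the exponent $\frac{23}{64}$ of \cite[Corollary 4]{St1}.

\begin{cor}
For $m,n\in\mathbb N$ and $l\in\mathbb Z$,
$$
\sum_{c\le C}\frac1c\sum_{a\overline a\equiv1\ (c)}e\Big(\frac{(ma^2+la+n)\overline a}c\Big)\ll_\eps C^{\frac16+\eps}+\max\{|l|,m,n\}^{\frac{19}{54}+\eps}.
$$
\end{cor}

\section{Maass Forms and their Symmetric Powers}\label{forms}

We expand a Maass cusp form for $\Gamma_0(s)$ with eigenvalue $\frac14+t_h^2$ as
$$
h(x+iy)=\sum_{n\neq0}\rho_h(n)W_{0,it_h}(4\pi|n|y)e(nx),\qquad t_h\in[0,\infty)\cup i[0,\theta].
$$
Sums involving $\rho_h$ run over the orthonormal basis of Blomer and Mili\'cevi\'c \cite{BM2}, as in \cite[\S2]{St1}. For $T\ge1$ put
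$$
\FM(T)=\sum_{|t_h|\le T}\frac{\sqrt{mn}\,|\rho_h(m)\rho_h(n)|}{\cosh(\pi t_h)}.
$$
The following two bounds are uniform in $s$ \cite[\S3.3]{St1}:
\begin{gather}
\FM(T)\lesssim T^2N^\theta,\label{M1}\\
\FM(T)\lesssim\Big(T+\frac{m^{1/4}(m,s)^{1/4}}{s^{1/2}}\Big)\Big(T+\frac{n^{1/4}(n,s)^{1/4}}{s^{1/2}}\Big).\label{M2}
\end{gather}
In the rest of this section, constants may depend on $s$ and $\eps$.

Let $h$ be a newform. If $p$ divides its level, put $\Lambda_h(p)=1$. Otherwise write $\lambda_h(p)=a+a^{-1}$ with $|a|\ge1$, so that $a$ is real or unimodular, and put $\Lambda_h(p)=|a|$. Extend $\Lambda_h$ completely multiplicatively. Then
$$
|\lambda_h(n)|\le\tau(n)\Lambda_h(n),\qquad 1\le\Lambda_h(n)\le n^{7/64}.
$$
We shall prove Theorem \ref{hecke} with $\Lambda_h(n)$ in place of $|\lambda_h(n)|$. Each basis element is a combination, with bounded coefficients, of the forms $h(lz)$, $l\mid s$, for a single $L^2$-normalised newform $h$. We have $|\rho_h(1)|^2/\cosh(\pi t_h)=(2+|t_h|)^{o(1)}$ by \cite{HL,Iw}. Hence
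\begin{equation}\label{M3}
\FM(T)\ll(NT)^\eps\sum_{h\in\CN(T)}\Lambda_h(N),
\end{equation}
and the spectral large sieve \cite[Theorem 2]{DI} gives
\begin{equation}\label{DI}
\sum_{h\in\CN(T)}\Big|\sum_{n\le T^2}a_n\lambda_h(n)\Big|^2\ll T^{2+\eps}\sum_n|a_n|^2.
\end{equation}
By Weyl's law, $\#\CN(T)\ll T^2$, and an interval of length $U\ge1$ contains $t_h$ for $O(UT^{1+\eps})$ of these forms.

Let $\pi_h$ be the representation generated by $h$. For $k=1,2$, the lift $\Sym^{2k}\pi_h$ is a self-dual automorphic representation of $\mathrm{GL}_{2k+1}$ \cite{GJ,Kim}. We need two facts about these lifts.
\begin{enumerate}
\item[(S1)] If $\Sym^4\pi_h$ is cuspidal, so is $\Sym^2\pi_h$. If it is not, then by \cite[Theorem 3.3.7]{KS} one of $\pi_h$, $\Sym^2\pi_h$, or a quadratic base change of $\Sym^2\pi_h$ is induced from a unitary Hecke character. In that case $\Lambda_h=1$.
\item[(S2)] Newforms with the same symmetric square are twists of each other \cite[Theorem 4.1.2]{Ra}. In our setting the twisting character is quadratic and unramified outside $s$, so each symmetric square arises from $O(1)$ forms.
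\end{enumerate}

Let $S_h$ be the set of primes $p\mid s$ at which $\pi_h$ is tempered. A non-tempered local component is a twist of an unramified one by a character of order at most $2$. So for every $p\notin S_h$, the lift $\Sym^{2k}\pi_h$ is unramified at $p$, with parameters $\beta^{-k},\dots,\beta^k$, where $\beta$ is positive or unimodular.

Suppose that $\Pi=\Sym^{2k}\pi_h$ and $\Pi'=\Sym^{2k}\pi_{h'}$ are cuspidal, that $S_h=S_{h'}=S$, and that $1\le t_h,t_{h'}\le T$. Let $L^S(z)=\sum_n\lambda_{\Pi\times\Pi'}(n)n^{-z}$ be their Rankin--Selberg $L$-function with the Euler factors at $S$ removed. It has the following properties \cite{JPSS,MW,GSh,Li}.
\begin{enumerate}
\item[(R1)] It is holomorphic apart from a simple pole at $z=1$ when $\Pi\cong\Pi'$, and it grows polynomially in vertical strips.
\item[(R2)] The residue and $\sum_n|\lambda_{\Pi\times\Pi'}(n)|n^{-1-\eps}$ are both $O(T^\eps)$. This is Li's bound, which does not assume the Ramanujan conjecture.
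\item[(R3)] We have $L^S(z)=\gamma(z)L^S(1-z)$. For $-1\le\operatorname{Re}z\le\frac12$, the function $\gamma$ is holomorphic and
$$
\gamma(z)\ll\prod_{|a|,|b|\le k}\big(1+|\operatorname{Im}z+2at_h+2bt_{h'}|\big)^{\frac12-\operatorname{Re}z}.
$$
\end{enumerate}
The last bound is Stirling's formula. The local factors of $\gamma$ at $p\in S$ are holomorphic and bounded in the strip, since the components there are tempered and have bounded conductor.

\section{Proof of the Theorems}\label{proofs}

We first treat smooth pieces of $\Sigma$. Let $0<V\le X$ with $\log V,\log X\ll\log P$. Let $g$ be smooth and supported in $[X,X+3V]$, with $g^{(j)}\ll_jV^{-j}$, and put $f(x)=e^{i\alpha x}g(x)$. Set
$$
Z=X/V,\qquad H=(XZ)^{\frac12},\qquad K=|1-\alpha^2|^{\frac12}X,\qquad K_+=\max\{0,\alpha^2-1\}^{\frac12}X.
$$
Define
$$
\Sigma(f)=\sum_{s\mid c}\frac{S(m,n;c)}cf\Big(\frac{4\pi\sqrt N}c\Big),\quad
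\widehat f(t)=\int_0^\infty B_t(x)f(x)\frac{dx}x,\quad \widetilde f(k)=\int_0^\infty J_k(x)f(x)\frac{dx}x.
$$

\begin{prop}[Kuznetsov's formula]\label{kuz}
We have $\Sigma(f)=\mathcal E(f)+\mathcal H(f)+\mathcal M(f)$, where
$$
\mathcal M(f)=4\pi\sum_h\frac{\sqrt{mn}\,\overline{\rho_h(m)}\rho_h(n)}{\cosh(\pi t_h)}\widehat f(t_h),
$$
and the continuous and holomorphic parts satisfy
$$
\mathcal E(f)\lesssim\int_{\mathbb R}(1+|t|)^\eps|\widehat f(t)|\,dt,\qquad\mathcal H(f)\lesssim\sum_{k\ge1}k^{1+\eps}|\widetilde f(k)|.
$$
\end{prop}
\begin{proof}
The formula is \cite[Theorem 1]{DI}. The two bounds are derived in \cite[\S\S3.1--3.2]{St1} from \cite[Lemma 1]{BM1} and Deligne's theorem.
\end{proof}

Let $\CX(f)$ be the part of $\mathcal M(f)$ with $t_h\in i[0,\theta]$. Put $Z_0=\max\{1,(C/s^2)^{1/3}\}$ and
\begin{gather*}
E_1=\sup_{T\ge1}\frac{\FM(T)}{T^{3/2}}\min\Big\{1,\frac{Z_0}T\Big\},\\
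E_2=\sup_{T\ge1}\min\Big\{\frac{\FM(T)}T,\frac{N^{1/4}}{sT}\Big\},\qquad
E_3=\sup_{T\ge1}\min\Big\{\frac{\FM(T)}T,\frac{Y^{1/4}}{sT^{1/2}}\Big\}.
\end{gather*}

\begin{prop}\label{piece}
If $(m,n,s)=1$ and $Z\le2Z_0$, then
$$
\Sigma(f)-\CX(f)\lesssim E:=\frac{(|1-\alpha^2|N)^{\frac16}}{s^{\frac23}}+\frac{N^{\frac18}}{s^{\frac12}}+(N+Y)^\theta+E_1+E_2+E_3.
$$
\end{prop}

We begin with the trivial estimate. The moduli in $\Sigma(f)$ have size $c_0=\sqrt N/X$ and lie in an interval of length $O(c_0/Z)$. By Weil's bound,
\begin{equation}\label{weil}
\Sigma(f)\lesssim\sum_{d\mid(m,n),\ d\ll c_0}\Big(\frac d{c_0}\Big)^{\frac12}\Big(1+\frac{c_0}{Zsd}\Big)\lesssim1+W,\qquad W=\frac{N^{1/4}}{sX^{1/2}Z}.
\end{equation}
This is our only use of $(m,n,s)=1$. With $\lesssim_s$ in place of $\lesssim$, the bound holds without it, since we may then drop the condition $s\mid c$. Note that
\begin{equation}\label{W}
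WH\le N^{\frac14}/s,\qquad WK^{\frac12}\le(|1-\alpha^2|N)^{\frac14}/s.
\end{equation}
For the spectral side we use the next lemma, proved in Section \ref{transforms}.

\begin{lem}\label{tr}
Let $t\in\mathbb R$ and $k,j\in\mathbb N$.
\begin{enumerate}
\item[(a)] $\widehat f(t),\widetilde f(k)\lesssim(K+H)^{-1}$.
\item[(b)] $\widehat f(t)\lesssim Z^{-1}(1+|t|)^{-1/2}$ and $\widetilde f(k)\ll Z^{-1}\min\{1,(2X)^k/k!\}$.
\item[(c)] With constants depending on $j$,
$$
\widehat f(t)\lesssim\Big(\frac{H+Z}{|t|+K}\Big)^j\quad\text{if }|t|\ge4K_+,\qquad\widetilde f(k)\lesssim\Big(\frac{H+Z}k\Big)^j\quad\text{if }k\ge8K.
$$
If $|\alpha|<1$ and $K\ge1$, the first bound also holds for $t\in i[0,\theta]$.
\item[(d)] For $0\le\nu\le\theta$ we have $B_{i\nu}(x)\ll x^{-2\theta}\log(2/x)$ if $x\le1$, and $B_{i\nu}(x)\ll x^{-1/2}$ if $x\ge1$.
\end{enumerate}
\end{lem}

By (c), at the cost of $O(1)$ we may restrict the spectral side to
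$$
|t|\le4P^\eps(K_++H+Z),\qquad k\le8P^\eps(K+H+Z).
$$

\subsection{The Continuous Spectrum}
Use (a) if $K_++H\ge Z$, and (b) otherwise. In both cases $\mathcal E(f)\lesssim1$.

\subsection{The Holomorphic Spectrum}
If $H\ge Z$, then (a) gives $\mathcal H(f)\lesssim K+H$. If $H<Z$, then $X<Z$, and (b) gives $\mathcal H(f)\lesssim(1+X)^2/Z\ll1+H$. So in all cases
$$
\mathcal H(f)\lesssim1+K+H.
$$
When $X\le1$, part (b) gives the better bound $\mathcal H(f)\lesssim1$.

\subsection{The Non-Holomorphic Spectrum}
If $K_++H\le2Z$, we apply (b) in dyadic ranges and obtain
$$
\mathcal M(f)-\CX(f)\lesssim1+\max_{1\le T\ll P^\eps Z}\frac{\FM(T)}{ZT^{1/2}}\lesssim1+E_1.
$$
If $K_++H>2Z$, put $T_1=8P^\eps(K_++H)$. Then (a) gives
$$
\mathcal M(f)-\CX(f)\lesssim1+\FM(T_1)/T_1.
$$

\subsection{Putting things together}

\begin{proof}[Proof of Proposition \ref{piece}]
If $X\le1$ and $K_++H\le2Z$, the bounds above add up to $1+E_1$. If $X\le1$ and $K_++H>2Z$, then $K_+>1$ because $H\le Z$, and so $X^{-2}\le\alpha^2-1$. In this case, and also when $X>1$, Lemma \ref{tr}(d) and \eqref{M1} give
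$$
\CX(f)\lesssim N^\theta(1+X^{-2\theta})\ll(N+Y)^\theta.
$$
We may therefore take the better of \eqref{weil} and the spectral bounds:
$$
\Sigma(f)-\CX(f)\lesssim(N+Y)^\theta+E_1+\min\{K,W\}+\min\{H,W\}+\min\{\FM(T_1)/T_1,W\}.
$$
The last term is present only if $K_++H>2Z$. The first two minima are at most $K^{1/3}W^{2/3}$ and $(HW)^{1/2}$, which by \eqref{W} are bounded by the first two terms of $E$. Again by \eqref{W}, the last minimum is $\lesssim E_2$ if $H\ge K_+$, and $\lesssim E_3$ otherwise.
\end{proof}

We now pass to the sharp cut-off. Let $X_0=4\pi\sqrt N/C$. Fix a smooth $\omega\ge0$ supported in $[1,4]$ with $\sum_{j\in\mathbb Z}\omega(u/2^j)=1$ for $u>0$. We apply Proposition \ref{piece} to the $O(\log P)$ functions
\begin{equation}\label{partition}
g(x)=\omega\Big(\frac{x-X_0}V\Big),\qquad X=X_0+V,\qquad\frac{X_0}{Z_0}\le V=2^j\le4\pi\sqrt N.
\end{equation}
Their sum differs from the indicator of $[X_0,\infty)$ by a bounded function supported in $[X_0,X_0+4X_0/Z_0]\cup(4\pi\sqrt N,\infty)$. As in \eqref{weil}, this difference contributes $\lesssim1+C^{1/2}/(sZ_0)\ll Z_0^{1/2}$ to $\Sigma$. By Lemma \ref{tr}(d), it contributes $\lesssim N^\theta(1+X_0^{-2\theta}/Z_0)$ to $\CX$. If $s\ll N^{1/4}$, then $X_0^{-1}\ll Z_0^3$, and the latter bound is $O(N^\theta)$. Under the hypotheses of Theorem \ref{unif} we conclude that
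\begin{equation}\label{total}
\Sigma-\CX\lesssim C^{\frac16}s^{-\frac13}+E.
\end{equation}
With $\lesssim_s$ in place of $\lesssim$, no hypotheses are needed.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{M3} and Theorem \ref{hecke}, in the form proved in Section \ref{heckesec}, we have for $T\le N$ and $\ell=1,2$
\begin{equation}\label{new}
T^{-2}\FM(T)\lesssim_sN^{\frac{25}{216}}T^{-\frac{13}{54\ell}}+N^{\frac1{16}}T^{\frac{17}{32\ell}}.
\end{equation}
By \eqref{M2}, we have for all $T$
\begin{equation}\label{old}
T^{-2}\FM(T)\lesssim1+N^{\frac14}/T.
\end{equation}
At $T=N^{2\ell/27}$ the right side of \eqref{new} is $O(N^{11/108})$, and its product with $T^{1/\ell}$ increases with $T$. Hence
$$
T^{\frac1\ell-2}\,\FM(T)\lesssim_sN^{\frac2{27}+\frac{11}{108}}=N^{\frac{19}{108}}\qquad(1\le T\le N^{2\ell/27}).
$$
For $E_1$ we use this with $\ell=2$, and \eqref{old} when $T>N^{4/27}$. For $E_2$ we use it with $\ell=1$, and the second entry of the minimum when $T>N^{2/27}$. Since $\frac14-\frac2{27}=\frac{19}{108}$, we get
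$$
E_1+E_2\lesssim_sC^{\frac16}+N^{\frac{19}{108}}.
$$
The first three terms of $E$ are $O((1+|\alpha|^{1/3})N^{1/6})$, and $E_3=0$ for $|\alpha|\le1$. It remains to bound $E_3$ for $|\alpha|>1$.

Put $T_*=N^{29/298}$ and $\ell=2$. The first term of \eqref{new} equals $N^{31/298}$ at $T_*$, and $\frac{31}{298}>\frac{11}{108}$. For $T\le T_*$ we therefore have
$$
\FM(T)/T\lesssim_sT_*N^{\frac{31}{298}}=N^{\frac{30}{149}}.
$$
For $T\ge T_*$ we have $\FM(T)\lesssim_sT^2N^{31/298}$, by \eqref{new} up to $N^{4/27}$ and by \eqref{old} beyond. In this range
$$
\min\{TN^{\frac{31}{298}},Y^{\frac14}T^{-\frac12}\}\le Y^{\frac16}N^{\frac{31}{894}}\le|\alpha|^{\frac13}N^{\frac{30}{149}}.
$$
Thus $E_3\lesssim_s|\alpha|^{1/3}N^{30/149}$. On the other hand, \eqref{M2} implies
$$
\FM(T)/T\lesssim T+m^{\frac14}+n^{\frac14}+\min\{\FM(T)/T,N^{\frac14}/T\},
$$
so that also $E_3\lesssim_sY^{1/6}+m^{1/4}+n^{1/4}+E_2$. The theorem follows from \eqref{total}.
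\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
By \eqref{M1}, $E_2\lesssim N^{1/8+\theta/2}s^{-1/2}$ and $E_3\lesssim Y^{1/6}N^{\theta/3}s^{-2/3}$. Put $A=N^{1/4}(N,s)^{1/4}s^{-1/2}$. Then \eqref{M1} and \eqref{M2} give
$$
\FM(T)\lesssim T^2+\min\{T^2N^\theta,TA\}\le T^2+T^{\frac32}(AN^\theta)^{\frac12},
$$
so $E_1\lesssim Z_0^{1/2}+(AN^\theta)^{1/2}$. Finally $N^\theta\ll(AN^\theta)^{1/2}$, because $A\gg N^{1/8}$. Insert these bounds in \eqref{total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Use \eqref{partition} with $C$ in place of $Z_0$. The smoothing then changes $\Sigma$ by $\lesssim1$. If $\delta X\ge P^\eps Z$, then $K\ge P^{\eps/2}\max\{H,Z\}$. By Lemma \ref{tr}(c), all of $\mathcal M(f)$ is $O(1)$, so $\Sigma(f)\lesssim1+\min\{K,W\}$. This is acceptable by \eqref{W}. If $\delta X<P^\eps Z$, we use \eqref{weil} with
$$
W\lesssim\frac{N^{1/4}}{s\delta X^{3/2}}\le\frac{C^{3/2}}{s\delta N^{1/2}}.\qedhere
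$$
\end{proof}

\section{Transform Estimates}\label{transforms}

Here we prove Lemma \ref{tr}. We use the representations \cite[\S\S2.2, 6.21]{Wat}
$$
J_k(x)=\frac1{2\pi}\int_0^{2\pi}e^{i(x\sin\xi-k\xi)}d\xi,\qquad B_t(x)=\frac2\pi\int_0^\infty\cos(x\cosh\xi)\cos(2t\xi)\,d\xi.
$$
The second converges locally uniformly in $x>0$ when $|\operatorname{Im}t|<\frac12$.

\begin{proof}[Proof of (a)]
Integration by parts gives $\int e^{-ixy}f(x)\,dx/x\ll Z^{-1}(1+V|y-\alpha|)^{-2}$. Substituting $y=-\sin\xi$ or $y=\pm\cosh\xi$, we see that both transforms are $O(I/Z)$, where
$$
I=\int_{\mathbb R}\frac{dy}{|1-y^2|^{1/2}(1+V|y-\alpha|)^2}.
$$
Since $|1-y^2|^{-1/2}\le|1-y|^{-1/2}+|1+y|^{-1/2}$, we have $I\ll V^{-1/2}=Z/H$.

Now suppose $\delta=|1-\alpha^2|>0$. The range $|1-y^2|\ge\delta/2$ contributes $O(\delta^{-1/2}V^{-1})$ to $I$. In the remaining range $|y^2-\alpha^2|\ge\delta/2$, so $|y-\alpha|\gg\delta(1+\delta)^{-1/2}$. The integral of $|1-y^2|^{-1/2}$ over that range is $\ll\delta^{1/2}(1+\delta)^{-1/2}\log(2+\delta)$. Hence $I\lesssim\delta^{-1/2}V^{-1}=Z/K$.
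\end{proof}

\begin{proof}[Proof of (b) and (d)]
Let $t$ be real and $\mu=\max\{x,|t|\}\ge1$. Consider the phases $x\cosh\xi\pm2t\xi$. Where $x\cosh\xi\ge\mu$, their second derivative is at least $\mu$. Elsewhere $\mu=|t|$, and their first derivative is monotone and at least $\mu$ in size. Van der Corput's lemmas give $B_t(x)\ll\mu^{-1/2}$.

If $t\in[-1,1]\cup i[0,\theta]$, the second derivative test shows that $\xi\in[j,j+1]$ contributes $\ll e^{2j|\operatorname{Im}t|}\min\{1,(xe^j)^{-1/2}\}$. Summing over $j$ proves (d). It also gives $B_t(x)\ll\log(2/x)$ for real $t$ with $\mu\le1$. Part (b) now follows from $\int|g|\,dx/x\ll1/Z$ and $|J_k(x)|\le\min\{1,(x/2)^k/k!\}$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $(u,\nu)$ be $(B_t,2it)$ or $(J_k,k)$, so that $(x\partial_x)^2u+(x^2-\nu^2)u=0$. Put
$$
q(x)=(1-\alpha^2)x^2-\nu^2,\qquad\mathcal D\phi=i\alpha x(\phi+2x\phi')+(x\partial_x)^2\phi.
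$$
In each of the stated ranges, on $[X,4X]$ we have $u\lesssim1$ and $|q|\gg(|\nu|+K)^2$. Therefore $(1/q)^{(j)}\ll_jX^{-j}(|\nu|+K)^{-2}$ there. Integrating the differential equation against $e^{i\alpha x}g/q$ gives
$$
\int u(x)e^{i\alpha x}g(x)\frac{dx}x=-\int u(x)e^{i\alpha x}\,\mathcal D(g/q)(x)\frac{dx}x.
$$
The function $\mathcal D(g/q)$ equals $(|\alpha|XZ+Z^2)(|\nu|+K)^{-2}$ times a function with the same properties as $g$. We may assume that $\varrho=(H+Z)/(|\nu|+K)\le1$, as the claim is otherwise trivial. Since $|\alpha|X\le X+K$, the factor is at most $\varrho^2+\varrho\le2\varrho$. Repeating the step $j$ times proves (c).
\end{proof}

\section{Hecke Eigenvalue Estimates}\label{heckesec}

It remains to prove Theorem \ref{hecke} for $\Lambda_h(n)$. Constants may now depend on $s$ and $\eps$, and we may assume that $T$ is large.

Let $k\in\{1,2\}$. By a \emph{family} we mean a set $\CF$ of pairwise non-isomorphic cuspidal representations $\Pi=\Sym^{2k}\pi_h$, where $h\in\CN(T)$, $t_h\ge1$, and $S_h=S$ is the same for all members. Write $R=\#\CF\ll T^2$. Consider the $R\times R$ matrices
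$$
G_n=\big(\lambda_{\Pi\times\Pi'}(n)\big)_{\Pi,\Pi'\in\CF}.
$$
They vanish unless $n$ is coprime to $S$. For such $n$, let $\mathcal P(n)$ be the set of tuples $\mu=(\mu_p)$ in which $\mu_p$ is a partition of $v_p(n)$ into at most $2k+1$ parts. There are $O(n^\eps)$ of them. Let $\sigma_\mu(\Pi)$ be the product over $p$ of the Schur polynomials attached to $\mu_p$, evaluated at the parameters of $\Pi$ at $p$. It is real, because these parameters are stable under conjugation. Cauchy's identity states that
\begin{equation}\label{cauchy}
\lambda_{\Pi\times\Pi'}(n)=\sum_{\mu\in\mathcal P(n)}\sigma_\mu(\Pi)\sigma_\mu(\Pi').
\end{equation}
In particular $G_n$ is positive semi-definite, as in \cite{LP}. One of the $\sigma_\mu(\Pi)$ is the standard coefficient $\lambda_\Pi(n)$.

For $y,U\ge1$, Mellin inversion gives
\begin{equation}\label{mellin}
\mathcal G(y,U):=\sum_ne^{-U^2\log^2(n/y)}G_n=\frac1{2\pi i}\int_{(2)}\frac{\sqrt\pi}Ue^{z^2/4U^2}y^z\sum_n\frac{G_n}{n^z}\,dz.
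\end{equation}
Our first lemma is of the type proved in \cite{DK}.

\begin{lem}\label{long}
For $y\ge T^{14}$,
$$
\sum_{n\le y,\ (n,S)=1}\ \sum_{\mu\in\mathcal P(n)}\Big(\sum_{\Pi\in\CF}\sigma_\mu(\Pi)\Big)^2\ll Ry^{1+\eps}.
$$
\end{lem}
\begin{proof}
By \eqref{cauchy}, the term indexed by $n$ is the sum of the entries of $G_n$. Move the contour in \eqref{mellin} to $\operatorname{Re}z=-\eps$. By (R1)--(R3), for $y'\ge1$ the entries of $\mathcal G(y',1)$ have sum $\ll T^{O(\eps)}(Ry'+R^2T^{12})$. Now add over dyadic $y'\le y$, and use $RT^{12}\ll y$.
\end{proof}

The next lemma saves a factor $R^{1/2}$ in sums whose length is only the square root of that in Lemma \ref{long}. This is where self-duality is used. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lem}\label{square}
If $M\ge T^7$ and $|b_n|\le1$, then $\big\|\sum_{n\le M}b_nG_n\big\|_2\ll R^{1/2}M^{1+\eps}$.
\end{lem}
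\begin{proof}
Since the $\sigma_\mu$ are real, \eqref{cauchy} shows that the square of the norm is at most
$$
\sum_{\substack{n_1,n_2\le M\\(n_1n_2,S)=1}}\ \sum_{\mu\in\mathcal P(n_1)}\sum_{\nu\in\mathcal P(n_2)}\Big(\sum_{\Pi\in\CF}\sigma_\mu(\Pi)\sigma_\nu(\Pi)\Big)^2.
$$
Decomposing tensor products of representations of $\mathrm{GL}_{2k+1}(\mathbb C)$, we have
$$
\sigma_\mu\sigma_\nu=\sum_{\kappa\in\mathcal P(n_1n_2)}c_{\mu\nu}^\kappa\sigma_\kappa,
$$
with integers $c^\kappa_{\mu\nu}\ge0$ independent of $\Pi$. By Weyl's formula, the representation attached to a partition of $j$ has dimension at most $(j+1)^{10}$. Thus $\sum_\kappa c_{\mu\nu}^\kappa\le\tau(n_1)^{10}\tau(n_2)^{10}$. By Cauchy--Schwarz and the divisor bound, our sum is at most $O(M^\eps)$ times the left side of Lemma \ref{long} with $y=M^2$.
\end{proof}

\begin{prop}\label{sieve}
Let $k=2$ and $U\ge1$, and suppose that the parameters $t_h$ of $\CF$ lie in an interval of length $U$. Put $Q=(T+U)^{20}U^5$. Then for all $n\in\mathbb N$,
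$$
\sum_{\Sym^4\pi_h\in\CF}\Lambda_h(n)^8\ll(nTU)^\eps\Big(\frac nU+R^{\frac12}Q^{\frac12}\Big),
$$
where each member of $\CF$ is counted once.
\end{prop}
\begin{proof}
We first bound the operator norm of $\mathcal G(y,U)$. In (R3), the five pairs with $a+b=0$ have $|2at_h+2bt_{h'}|\le4U$. Hence, for all pairs $\Pi,\Pi'$,
\begin{equation}\label{gamma}
\gamma(z)\ll\big(Q(1+|z|/U)^{25}\big)^{\frac12-\operatorname{Re}z}.
\end{equation}
Move the contour in \eqref{mellin} to $\operatorname{Re}z=-\eps$. The residue is a diagonal matrix of operator norm $O(T^\eps y/U)$. On the new line, apply the functional equation to each entry and split the dual series as
$$
\sum_{n\le T^7}G_nn^{z-1}+\sum_{n>T^7}G_nn^{z-1}=D_1(z)+D_2(z).
$$

Lemma \ref{square}, applied in dyadic ranges with $\eps/2$ in place of $\eps$, gives $\|D_2(z)\|_2\ll R^{1/2}$. Multiplying each entry by its own $\gamma(z)$ increases this norm by at most a factor $\max|\gamma(z)|$. So by \eqref{gamma}, the contribution of $D_2$ has norm $O(R^{1/2}Q^{1/2+\eps})$.

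For $D_1$ we move the contour to $\operatorname{Re}z=\frac12$, crossing no poles. By (R2) and \eqref{gamma}, each entry of the resulting matrix is $\ll y^{1/2}T^{7/2+O(\eps)}$. Up to a factor $T^{O(\eps)}$, its norm is therefore at most
$$
Ry^{\frac12}T^{\frac72}\le\frac yU+UR^2T^7\ll\frac yU+R^{\frac12}Q^{\frac12},
$$
where we used $R\ll T^2$. Altogether,
\begin{equation}\label{op}
\|\mathcal G(y,U)\|_{\mathrm{op}}\ll(TU)^{O(\eps)}\big(y/U+R^{\frac12}Q^{\frac12}\big).
\end{equation}

Let $d$ be coprime to $S$, and let $v$ be the column vector $(\lambda_\Pi(d))_{\Pi\in\CF}$. By \eqref{cauchy}, the matrix $\mathcal G(d,U)-vv^{\mathsf T}$ is positive semi-definite. Hence
$$
\sum_{\Pi\in\CF}\lambda_\Pi(d)^2\le\|\mathcal G(d,U)\|_{\mathrm{op}}.
$$
If $\Lambda_h(p)>1$, then $p\notin S$, and all parameters of $\Pi=\Sym^4\pi_h$ at $p$ are positive, the largest being $\Lambda_h(p)^4$. So $\lambda_\Pi(p^j)\ge\Lambda_h(p^j)^4$. Taking $d$ to be the part of $n$ composed of these primes, we see that
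$$
\Lambda_h(n)^8\le\sum_{d\mid n,\ (d,S)=1}\lambda_\Pi(d)^2.
$$
The proposition now follows from \eqref{op}.
\end{proof}

\begin{cor}\label{eighth}
For every family with $k=2$,
$$
\sum_{\Sym^4\pi_h\in\CF}\Lambda_h(n)^8\ll(nT)^\eps\Big(n^{\frac{25}{27}}T^{\frac2{27}}+n^{\frac12}T^{\frac{25}4}\Big).
$$
\end{cor}
\begin{proof}
If $n\ge T^{29/2}$, take $U=(n/T)^{2/27}\ge T$ in Proposition \ref{sieve}. This gives the first term.

If $T^{21/2}\le n\le T^{29/2}$, take $U=n^{1/4}T^{-21/8}\in[1,T]$. Cover $[1,T]$ by $O(T/U)$ intervals of length $U$, each of which has $R\ll UT^{1+\eps}$. Up to a factor $(nT)^{O(\eps)}$, the total is
$$
\frac TU\Big(\frac nU+T^{\frac{21}2}U^3\Big)=2n^{\frac12}T^{\frac{25}4}.
$$

If $n\le T^{21/2}$, the pointwise bound gives $O(T^2n^{7/8})$, which is $O(n^{1/2}T^{25/4})$.
\end{proof}

To pass from families to forms, we must control the fibres of $h\mapsto\Sym^4\pi_h$. We know of no analogue of (S2) for this map. Instead we show that almost all fibres are small, by a Linnik-type argument as in \cite{DK}.

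\begin{lem}\label{fibre}
There is a set $\mathcal B\subseteq\CN(T)$ of size $O(T^{9/5+\eps})$ with the following property. If $h\in\CN(T)\setminus\mathcal B$, $t_h\ge1$ and $\Sym^4\pi_h$ is cuspidal, then only $O(T^\eps)$ forms $h'\in\CN(T)$ satisfy $\Sym^4\pi_{h'}\cong\Sym^4\pi_h$.
\end{lem}
\begin{proof}
Let $\mathcal L$ be the set of primes $p\le T^{1/5}$ not dividing $s$, and let $\mathcal L_h$ be the subset on which $\lambda_h(p)^2<\frac13$. Let $\mathcal B$ consist of those $h$ with $\#\mathcal L_h<\#\mathcal L/25$.

The polynomial
$$
\Phi(x)=(1-3x^2)(x^4-5x^2+5)^2
$$
is at most $25$ on $\mathbb R$, and is non-positive for $x^2\ge\frac13$. The even moments of the Sato--Tate measure are $1,1,2,5,14,42,\dots$, so $\Phi$ has mean $9-3\cdot2=3$. The Hecke relations therefore give
$$
\Phi(\lambda_h(p))=3+\sum_{j=1}^5c_j\lambda_h(p^{2j})
$$
with absolute constants $c_j$. For $h\in\mathcal B$ it follows that
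$$
\Big|\sum_{p\in\mathcal L}\sum_{j=1}^5c_j\lambda_h(p^{2j})\Big|\ge2\,\#\mathcal L.
$$
Since $p^{10}\le T^2$, the large sieve \eqref{DI} gives $\#\mathcal B\ll T^{2+\eps}/\#\mathcal L$, as required.

Now let $h$ be as in the statement and let $h'$ lie in its fibre, so that $t_{h'}=t_h$. For $p\in\mathcal L_h$, put $u=\lambda_h(p)^2-2$ and $u'=\lambda_{h'}(p)^2-2$. Applying $x\mapsto x+x^{-1}$ to the five parameters at $p$ shows that
$$
\{u,u^2-2\}=\{u',u'^2-2\}
$$
as multisets. If $u\ne u'$, this forces $u+u'=-1$ and then $u^2+u-1=0$, which is impossible for $u<-\frac53$. Hence $\lambda_{h'}(p^2)=\lambda_h(p^2)<-\frac23$.

Fix $S$, and let $\CF$ be the set of distinct lifts $\Sym^2\pi_{h'}$ with $h'$ in the fibre and $S_{h'}=S$. By (S1) this is a family with $k=1$. If $n$ is a product of $70$ distinct primes of $\mathcal L_h$, then $n\le T^{14}$, and $\lambda_\Pi(n)$ takes the same value, at least $(2/3)^{70}$, for all $\Pi\in\CF$. There are $\gg T^{14-\eps}$ such $n$. Lemma \ref{long} gives $R^2T^{14-\eps}\ll RT^{14+\eps}$, so $R\ll T^{2\eps}$. We conclude by (S2), summing over the $O(1)$ choices of $S$.
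\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
We estimate $T^{-2}\sum_{h\in\CN(T)}\Lambda_h(n)$ in three parts.

The forms whose symmetric fourth power is not cuspidal contribute $O(1)$, by (S1).

The forms in $\mathcal B$, together with the $O(1)$ forms with $|t_h|<1$, contribute $O(T^{-1/5+\eps}n^{7/64})$. For $\ell\ge2$ this is bounded by the first term in the theorem, since $\frac{13}{108}<\frac15$ and $\frac7{64}<\frac{25}{216}$. For $\ell=1$ the same holds when $T\le n^{1/8}$, since then $T^{11/270}\le n^{11/1728}$. For $\ell=1$ and $T>n^{1/8}$, the second term in the theorem exceeds $n^{7/64}$.

By Lemma \ref{fibre}, the remaining forms split into $O(T^\eps)$ sets, each of which $\Sym^4$ maps bijectively onto a family. Since $\Lambda_h(n)^{8\ell}=\Lambda_h(n^\ell)^8$, H\"older's inequality and Corollary \ref{eighth} bound their contribution by
$$
(nT)^{O(\eps)}\Big(n^{\frac{25\ell}{27}}T^{-\frac{52}{27}}+n^{\frac\ell2}T^{\frac{17}4}\Big)^{\frac1{8\ell}}.
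$$
This is the asserted bound.
\end{proof}

\end{document}
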